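# Anomalous scaling of the self-energy at localisation transitions in quasiperiodic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The imaginary part $\Delta$ of the local self-energy is an order parameter for localisation in quasiperiodic chains. Numerical work on particular models indicates that, at a critical point, its typical value vanishes as an anomalous power of the system size $L$. We prove that $\Delta_{\rm typ}$ lies between two powers $L^{-\alpha}$ with $0<\alpha<1$. This holds for every analytic potential and at every critical energy, when the frequency is the golden mean or any other number of bounded type. The upper bound extends uniformly into the adjoining phases, so the order parameter vanishes continuously at the transition. On the localised side we prove that the typical value of $y=\Delta/\eta$, with $\eta\to0^+$ the regulator, diverges with a strictly larger exponent than the localisation length. This corrects an earlier estimate. The proofs combine an exact identity for the growth of transfer matrices between successive length scales with a rigidity property of critical scaling limits.

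## I. Introduction

Quasiperiodic lattices have localisation transitions even in one dimension. The Aubry-André-Harper (AAH) chain [1] has one at a single potential strength, and many of its deformations have mobility edges [2,3]. The phases on either side are fairly well understood. Much less is known about the transition itself.

Duthie, Roy and Logan [4], building on Refs. [5,6], described these chains through the continued fraction for the self-energy at the end of a half-chain. They identified transitions as the points where the geometric mean $\Delta_{\rm typ}$ vanishes and $y_{\rm typ}=\Delta_{\rm typ}/\eta$ diverges. At selected critical points, with $\eta\propto1/L$, they found numerically that $\Delta_{\rm typ}\sim L^{-\alpha}$ with $\alpha<1$; for the AAH chain $\alpha\simeq0.25$. They also argued that $y_{\rm typ}$ diverges like the localisation length $\xi$.

Existing rigorous results do not reach these statements. Kotani theory [7] describes the self-energy at almost every energy of zero Lyapunov exponent, and so misses mobility edges. Avila's global theory [8] identifies the critical energies, but controls exponential rates rather than powers. Renormalisation studies [9] concern special energies and frequencies. For the critical AAH chain, absence of eigenvalues is known [10]. For almost every frequency, so are positive dimension of the spectrum [11] and diffusive spreading [12]. None of these results bounds $\Delta_{\rm typ}$ by a power at a given energy. Three questions therefore remain:

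1. Does $\Delta_{\rm typ}$ vanish as an anomalous power at every critical energy of every analytic chain?
2. Does it vanish continuously as the transition is approached?
3. Does $y_{\rm typ}$ diverge like $\xi$?

We show that the answers are yes, yes and no.

### Overview

Section II defines the models and two measures of the distance from criticality. One is the Lyapunov exponent $\gamma=1/2\xi$. The other is a quantity $\chi\ge0$, which among energies in the spectrum is positive only on the extended side. Critical energies are those with $\gamma=\chi=0$.

Section III shows that growth of the transfer matrices forces $\Delta_{\rm typ}$ to be small. In Sec. IV we construct scaling limits near criticality and prove that they preserve no regular geometric structure. Section V deduces that transfer matrices gain a fixed factor, on average, whenever the length is doubled. This gives the first main result. Section VI applies the same rigidity to $y_{\rm typ}$. Other frequencies are treated in Sec. VII, and Sec. VIII contains a discussion.

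*Summary of results.* Fix a non-constant analytic potential, a frequency of bounded type, and a compact range of potential strengths $V>0$ and energies $\omega$. The following hold with positive constants $a,b,c,C$ that are uniform over that range.

**Theorem 1.** *For the half-chain and $0<\eta\le1$,*
$$
c\,\eta\,(\eta+\gamma)^{-a}\le\Delta_{\rm typ}\le C(\eta+\gamma+\chi)^{b}.
$$
*At every critical energy, a chain of $L$ sites with $\eta=1/L$ obeys*
$$
cL^{-(1-a)}\le\Delta_{\rm typ}\le CL^{-b}.
$$

**Theorem 2.** *At every energy in the spectrum with $\gamma>0$,*
$$
y_{\rm typ}\ge c\,\xi^{1+b}.
$$

The upper bound in Theorem 1 is the central result. The lower bound is easier, and is included to exclude $\alpha=1$. For the AAH chain with unit hopping, at every energy in the spectrum, the theorems give $\Delta_{\rm typ}\le C(\eta+|V-2|)^b$, and $y_{\rm typ}\ge c(V-2)^{-1-b}$ for $V>2$.

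## II. Models

We consider
$$
H=V\sum_j\epsilon_jc_j^\dagger c_j+\sum_j(c_j^\dagger c_{j+1}+{\rm H.c.}),\qquad \epsilon_j=\epsilon(\theta+j\kappa).
$$
The function $\epsilon$ is real, non-constant, of period 1, and holomorphic near the strip $|{\rm Im}\,\theta|\le s_0$. Brackets $\langle\cdot\rangle$ denote the average over the real phase $\theta$. The constants $c,C>0$ may change from line to line.

Bounded type means $n\,{\rm dist}(n\kappa,\mathbb Z)\ge c$ for all $n\ge1$. It has the following standard consequence.

**(D)** Any $n$ consecutive points $\theta+j\kappa$ are $c/n$-separated on the circle, and come within $C/n$ of every point.

For a solution $u$ at real energy $\omega$, put $U_n=(u_{n+1},u_n)^T=A_n(\theta)U_0$, for $n\in\mathbb Z$. Then
$$
A_1(\theta)=\begin{pmatrix}\omega-V\epsilon_1&-1\\1&0\end{pmatrix},\qquad A_{n+k}(\theta)=A_k(\theta+n\kappa)A_n(\theta).
$$
Since $\det A_n=1$, we have $\|A_n^{-1}\|=\|A_n\|$. Define
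$$
\gamma(s)=\lim_{|n|\to\infty}\frac{\langle\ln\|A_n(\theta+is)\|\rangle}{|n|},\qquad \gamma=\gamma(0).
$$
By Kingman's theorem the limit also holds without the average, for almost every $\theta$.

Avila [8] proved that $\gamma(s)$ is even, convex and piecewise linear, with slopes in $2\pi\mathbb Z$. Together with Johnson's theorem [13], his results also show that the slope at $0^+$ is non-zero if $\omega$ is in the spectrum and $\gamma>0$. An energy with $\gamma=0$ is called *critical* if this slope is non-zero, and *subcritical* otherwise. Set
$$
\chi=\max_{0\le s\le s_0}\,[2\pi s-\gamma(s)]_+ .
$$
Thus $\chi=0$ at critical energies, and at all energies in the spectrum with $\gamma>0$.

The three models of Ref. [4] each have an explicit function $\Lambda(V,\omega)$ with two properties. Herman's subharmonicity bound [14] gives $\gamma(s)\ge2\pi s+\Lambda$, and on the spectrum $\gamma=\Lambda_+$ [3,15,16]. Hence $\gamma+\chi\le|\Lambda|$ on the spectrum.

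*The AAH model.* Here $\epsilon=\cos2\pi\theta$ and $\Lambda=\ln(V/2)$.

*The $\beta$-model* [2]. Here $\epsilon=\cos2\pi\theta/(1-\beta\cos2\pi\theta)$ with $|\beta|<1$. Near the mobility edge $v\equiv V+\beta\omega=2$,
$$
\Lambda=\ln\frac{v+\sqrt{v^2-4\beta^2}}{2(1+\sqrt{1-\beta^2})}.
$$

*The mosaic model* [3]. The cosine acts on alternate sites only, and $\Lambda=\ln(V|\omega|/2)$ per two-site cell. For this model, take $A_1$ to be the transfer matrix of one cell, replace $\kappa$ by $2\kappa$, average also over the two kinds of end site, and keep $\omega$ away from 0. The arguments below then change only by constants.

## III. Local propagators and self-energies

### A. Imaginary part of the self-energy

Let $\omega^+=\omega+i\eta$. Let $S_j=X_j-i\Delta_j$ be the self-energy of site $j$ in the half-chain $j,j+1,\dots$. It obeys
$$
S_{j-1}=\frac1{\omega^+-V\epsilon_j-S_j},\qquad \Delta_{j-1}=|S_{j-1}|^2(\eta+\Delta_j).\tag{1}
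$$
We write $\Delta_{\rm typ}=e^{\langle\ln\Delta\rangle}$.

For the decaying solution at energy $\omega^+$ one has $S_j=u_{j+1}/u_j$. Therefore $\langle\ln|S|\rangle=-\gamma^+$, where $\gamma^+$ is the Lyapunov exponent at $\omega^+$. Averaging the logarithm of the second relation in (1) gives Kotani's identity [7],
$$
\langle\ln(1+\eta/\Delta)\rangle=2\gamma^+.\tag{2}
$$
The function $\ln(1+e^{-x})$ is convex, so Jensen's inequality gives
$$
\Delta_{\rm typ}\ge\eta/(e^{2\gamma^+}-1).\tag{3}
$$

As $\eta\downarrow0$, the ratio $\Delta_0/\eta$ increases to a limit $y$, and we write $y_{\rm typ}=e^{\langle\ln y\rangle}$. If $\gamma>0$, then for almost every $\theta$ there is a real decaying solution at energy $\omega$, and
$$
y=\sum_{n\ge1}|u_n/u_0|^2.\tag{4}
$$
This is the series studied in Ref. [4].

### B. Relation to transfer matrices

**Lemma 1.** *One has $\Delta_{\rm typ}\le1$ and, for all $n\ge0$,*
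$$
\langle\ln\|A_n\|\rangle\le n\gamma^++4\ln(1/\Delta_{\rm typ})+C.\tag{5}
$$
*In particular $\gamma\le\gamma^+$.*

*Proof.* Transfer matrices act as isometries of the lower half-plane with its hyperbolic distance $d$. By (1), the $j$th step maps $S_{j-1}$ to $S_j-i\eta$, which lies at distance $\ln(1+\eta/\Delta_j)$ from $S_j$. Also $d(A_n(-i),-i)=2\ln\|A_n\|$. The triangle inequality and (2) give
$$
\langle\ln\|A_n\|\rangle\le n\gamma^++\langle d(S,-i)\rangle .
$$
By (1),
$$
2\cosh d(S_j,-i)=\frac{1+|S_j|^2}{\Delta_j}\le\frac1{\Delta_j}+\frac1{\Delta_{j+1}},
$$
so $\langle d(S,-i)\rangle\le\ln2+2\langle\ln_+(1/\Delta)\rangle$.

Put $\tau_j=|S_j|/\Delta_j\ge1$. Then $\langle\ln\tau\rangle=-\gamma^+-\ln\Delta_{\rm typ}$, which proves $\Delta_{\rm typ}\le1$. With $e_j=\omega-V\epsilon_j$, we have $|X_j|\le\tau_j\Delta_j$ and, by (1), $|e_j-X_j|\le\tau_{j-1}(\eta+\Delta_j)$. Adding these and rearranging,
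$$
\frac1{\Delta_j}\le\frac{2\tau_{j-1}\tau_j}{|e_j|}\Big(1+\frac\eta{\Delta_j}\Big).
$$
Since $\epsilon$ is analytic and non-constant, $\langle\ln_+(1/|e_j|)\rangle\le C$. Using (2) again gives $\langle\ln_+(1/\Delta)\rangle\le C-2\ln\Delta_{\rm typ}$, and (5) follows. ∎

## IV. Scaling limits near criticality

### A. A doubling bound

Let $M(t)$ be the maximum of $\|A_n(\theta)\|$ over real $\theta$ and $|n|\le t$. The three-lines theorem and the convexity of $\gamma(s)$ give, for $|s|\le s_0$,
$$
\|A_n(\theta+is)\|\le M(|n|)e^{C|ns|},\qquad\gamma(s)\le\gamma+C|s|.\tag{6}
$$

We shall describe a solution by one component at each end of a segment. Given $n$ and real unit vectors $p,q$, let $F(\theta)$ be the matrix with rows $p_\perp^T$ and $q^TA_n(\theta)$. Choose the unit vector $p_\perp\perp p$ so that
$$
\det F=f(\theta)\equiv q^TA_n(\theta)p .
$$
The rows of $FA_k^{-1}$ are $p_\perp^TA_k(\theta)^{-1}$ and $q^TA_{k-n}(\theta+n\kappa)^{-1}$, and its determinant is $f$. Hence
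$$
\|A_kF^{-1}\|\le\frac{\|A_k(\theta)\|+\|A_{k-n}(\theta+n\kappa)\|}{|f(\theta)|}.\tag{7}
$$

The next lemma uses two familiar devices [17]: paving a chain by good segments, and moving the phase to a line free of zeros.

**Lemma 2.** *If $x,t\ge1$ and $xt\gamma\le1$, then $M(xt)\le Cx^CM(t)$.*

*Proof.* It suffices to show $M(3t/2)\le Ce^{t\gamma}M(t)$ for large $t$, and then iterate. Suppose $M(3t/2)>M(t)$. Choose $n\in(t,3t/2]$, a real $\theta_0$, and $p,q$ with $f(\theta_0)=M(3t/2)$.

Fix a large constant $C_1$. By (6), the functions $f(\theta_0+w/t)/f(\theta_0)$ are uniformly bounded on $|w|<C_1+2$, and they equal 1 at $w=0$. They form a normal family, and no limit vanishes identically. Every limit is free of zeros on some segment $[-C_1,C_1]+ih$ with $0\le h\le1$. By compactness, there is $s\in[0,1/t]$ such that $|f|\ge cM(3t/2)$ on the segment $\theta_0+[-C_1/t,C_1/t]+is$.

Take any phase with imaginary part $s$, any solution and any site $m$. If $C_1$ is large enough, (D) provides $j\in[m-t,m+t-n]$ for which $\theta+j\kappa$ lies on that segment, modulo 1. Both $j$ and $j+n$ are within $t$ of $m$. By (6) and (7),
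$$
|U_m|\le\lambda^{-1}\max(|U_j|,|U_{j+n}|),\qquad\lambda=\frac{M(3t/2)}{CM(t)} .
$$
If $\lambda>1$, we can thus move repeatedly by at most $t$ sites and gain a factor $\lambda$ each time. Therefore $\ln\lambda\le t\gamma(s)\le t\gamma+C$. ∎

In particular $M(n)\le Cn^{r}$ for $1\le n\le1/\gamma$, with some $r\ge1$. Expanding in powers of $\eta$ bounds the $n$-step transfer matrix at $\omega^+$ by $M(n)[1+\eta M(n)]^n$. By subadditivity,
$$
\gamma^+\le n^{-1}\ln M(n)+\eta M(n).
$$
When $\eta+\gamma\le1$, take $n=\lfloor(\eta+\gamma)^{-1/2r}\rfloor$. With $a=1/4r$ this gives
$$
\gamma^+\le C(\eta+\gamma)^a,\tag{8}
$$
which is trivial when $\eta+\gamma>1$. Equations (3) and (8) prove the lower bound for the half-chain in Theorem 1.

### B. Construction of the limit

A *critical sequence* is a sequence of parameters $(V,\omega)$ and integers $t\to\infty$ with $t(\gamma+\chi)\to0$. We pass to subsequences freely, and write $M=M(t)$ and $\mathbb D_r=\{|w|<r\}$.

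Choose $0\le n_0\le t$, a real $\theta_0$, and $p,q$ with $q^TA_{n_0}(\theta_0)p=M$, and form the corresponding $F$ and $f$. By (6) and Cauchy's estimate, there is a fixed $\delta>0$ such that $|f-M|\le M/2$ in the *window*
$$
\theta=\theta_0+\delta w/t,\qquad w\in\mathbb D_4 .
$$
In the window define
$$
B=F/\sqrt f,\qquad P_k(w)=A_k(\theta)B(\theta)^{-1}.
$$
Both matrices have determinant 1 and are real for real $w$. For $x=k/t$ in any fixed bounded range, (6), (7) and Lemma 2 eventually give
$$
\|P_k(w)\|\le C\sqrt M\,(1+|x|)^Ce^{C|x||{\rm Im}\,w|}.\tag{9}
$$

Returns to the window are labelled by the lattice of points
$$
g=(x,\sigma)=\big(n/t,\;t(n\kappa-m)/\delta\big),\qquad n,m\in\mathbb Z .
$$
For $w,w+\sigma\in\mathbb D_4$ put
$$
\mathcal A_g(w)=B(\theta+n\kappa-m)A_n(\theta)B(\theta)^{-1}.
$$
Its rows are $p_\perp^TP_n$ and $q^TP_{n+n_0}$, each divided by a value of $\sqrt f$. The factor $\sqrt M$ in (9) therefore cancels.

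The lattices have covolume $1/\delta$ and, by bounded type, contain no short vectors. By Mahler's compactness theorem they converge along a subsequence to a lattice $\Gamma$, whose non-zero points satisfy $|x\sigma|\ge c$. By Montel's theorem the matrices converge locally uniformly as well. We keep the name $\mathcal A_g$ for the limits. They have five properties.

**(P1)** They are holomorphic, lie in $SL_2(\mathbb R)$ for real $w$, and satisfy $\mathcal A_{g+g'}(w)=\mathcal A_{g'}(w+\sigma)\mathcal A_g(w)$.

**(P2)** $\|\mathcal A_g(w)\|\le C(1+|x|)^Ce^{C|x||{\rm Im}\,w|}$.

**(P3)** For $X\ge1$, every interval of length $C/X$ contains the shift $\sigma$ of some $g\in\Gamma$ with $X\le x\le2X$.

**(P4)** Let $W\subset(-2,2)$ be a compact interval and $0<s\le1$. Suppose that each $w\in W$ admits a $g$ with $x>0$, $w+\sigma\in{\rm int}\,W$ and $\ln\|\mathcal A_g(w+is)\|<\lambda x$. Then $\lambda\ge2\pi\delta s$.

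**(P5)** For real $w$, the relation $\mathcal A_{g'}(w+\sigma)\mathcal A_g(w)=\mathcal A_g(w+\sigma')\mathcal A_{g'}(w)$ also holds for continuous lifts to the universal cover of $SL_2(\mathbb R)$.

Properties (P1)–(P3) follow from the construction, (9) and (D).

For (P4), compactness of $W$ allows us to use finitely many $g$. The hypothesis then holds also for the approximating matrices at large $t$. Concatenating returns gives $\gamma(\delta s/t)\le\lambda/t$. But $\gamma(\delta s/t)\ge2\pi\delta s/t-\chi$, and $t\chi\to0$.

For (P5), the loop $A_1(\theta)$ is contracted by scaling $V$ to zero, so it has a periodic lift. Together with a lift of $B$, this gives the relation before the limit. The relation does not depend on the choice of lifts, which differ by central elements. Any failure of it is a central element that depends continuously on the matrices. The centre is discrete, so the relation survives the limit.

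### C. Absence of invariant structures

Let $I\subset(-2,2)$ be an open interval. A family of objects indexed by $w\in I$ is *invariant* if $\mathcal A_g(w)$ carries the object at $w$ to the object at $w+\sigma$, whenever both points lie in $I$. A *line field* is a real-analytic map $I\to\mathbb{RP}^1$.

**Lemma 3.** *In the limit of a critical sequence, neither of the following can be invariant:*

*(a) a finite non-empty set of line fields;*

*(b) a weakly continuous family $\nu_w$ of probability measures on $\mathbb{RP}^1$ with a non-atomic member $\nu_{w_0}$.*

*Proof of (a).* Fix a compact interval $W\subset I$. By (P3), a finite set of steps $g$ with $x\ge1$ suffices to return each point of $W$ to ${\rm int}\,W$. By analyticity, each step permutes the line fields.

Attach to each line field an analytic rotation matrix whose first column spans it. In these frames each step is upper triangular, also for complex $w$ near $W$. Its diagonal entries $\zeta^{\pm1}$ are real and non-zero on the real axis, so
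$$
\ln|\zeta(w+is)|=\ln|\zeta(w)|+O(s^2).
$$
Follow $N$ steps, with total $g=(x,\sigma)$, so that $N\le x\le CN$. By (P2), a product of consecutive factors $\zeta^{\pm1}$ at real points is at most $CN^C$. At height $s$ it is therefore at most $CN^Ce^{CNs^2}$.

The off-diagonal entry of the full product is a sum of $N$ terms. Each is a bounded factor times two such partial products. Hence
$$
\ln\|\mathcal A_g(w+is)\|\le C+C\ln N+CNs^2 .
$$
Taking first $s$ small and then $N$ large makes this less than $\pi\delta sx$ for all $w\in W$. This contradicts (P4).

*Proof of (b).* Consider a sequence of matrices in $SL_2(\mathbb R)$ carrying $\nu_w$ to $\nu_{w'}$, with $w,w'\to w_0$. If it were unbounded, a subsequence would send all directions outside a shrinking neighbourhood of one line towards a single line. Since $\nu_{w_0}$ has no atoms, the image measures would tend to a point mass, whereas they tend to $\nu_{w_0}$.

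Such sequences are therefore bounded, and their limits preserve $\nu_{w_0}$. By the same argument the stabiliser of $\nu_{w_0}$ is compact. After a constant conjugation it lies in $SO(2)$. In particular, $\|\mathcal A_g(w)\|\le C$ for all real returns to some neighbourhood of $w_0$.

Now magnify that neighbourhood by a factor $R\to\infty$. That is, consider $\mathcal A_{(Rx,\sigma/R)}(w_0+w/R)$, indexed by the rescaled lattice of points $(x,\sigma)$. These lattices again have a convergent subsequence, because $|x\sigma|$ is unchanged.

On a fixed small disc about $w_0$, the function $\ln\|\mathcal A_{(Rx,\sigma/R)}\|$ is at most $C(1+R|x|)$ by (P2). On the real diameter it is at most $C$. The two-constants theorem in each half-disc gives
$$
\ln\|\mathcal A_{(Rx,\sigma/R)}(w_0+w/R)\|\le C+C(1+|x|)|{\rm Im}\,w| .
$$
A subsequence thus converges to entire matrix functions of exponential type, with values in $SO(2)$ on the real axis. Properties (P1) and (P3)–(P5) are unchanged by the rescaling, and pass to the limit as before.

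The eigenvalue of a limit matrix on $(1,-i)^T$ is entire, free of zeros, of exponential type, and of modulus one on $\mathbb R$. By Hadamard's factorisation theorem, the matrix is a rotation through an angle $k_gw+c_g$, with real $k_g,c_g$. Property (P5) reads $k_{g'}\sigma=k_g\sigma'$, so $k_g=k\sigma$ for a single constant $k$.

At height $s$ the logarithm of the norm is then $|k\sigma|s$. This stays bounded for returns to a fixed interval, whereas by (P3) such returns exist with arbitrarily large $x$. This contradicts (P4). ∎

The appearance of rotations with linear angle, and the use of the degree to fix the slope, follow Avila and Krikorian [18]. Their starting point is a square-integrable conjugacy to rotations, which is not available here.

## V. Anomalous scaling of $\Delta_{\rm typ}$

The principle that slow growth of matrix products forces an invariant measure goes back to Furstenberg and Ledrappier [19]. We need a version that detects power-law growth.

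### A. An identity between successive scales

Let $e_\varphi=(\cos\varphi,\sin\varphi)^T$, with $\varphi$ uniformly distributed. For $A\in SL_2(\mathbb R)$, the mean of $\ln|Ae_\varphi|$ is [20]
$$
\mathcal N(A)=\ln\tfrac12\big(\|A\|+\|A\|^{-1}\big)\le\ln\|A\| .
$$
Define
$$
\Phi(t)=\frac1{t^2}\sum_{0\le j,k<t}\langle\mathcal N(A_{k-j})\rangle .
$$

Let $\nu_k(\theta)$ be the distribution of the line through $A_k(\theta)^{-1}e_\varphi$. These measures satisfy
$$
\nu_{k+n}(\theta)=A_n(\theta)^{-1}\nu_k(\theta+n\kappa).\tag{10}
$$
For a signed measure $\rho$ on $\mathbb{RP}^1$ with bounded density and total mass zero, define the logarithmic energy
$$
\|\rho\|_*^2=-\iint\ln|\det(e,e')|\,d\rho\,d\rho=\sum_{r\ge1}\frac1r\Big|\int e^{2ir\varphi}d\rho\Big|^2 .\tag{11}
$$
The second form follows from the Fourier series of $\ln|2\sin\varphi|$, and shows that $\|\cdot\|_*$ is a norm. Since the total mass is zero, the first form does not depend on the lengths of the vectors chosen to represent the lines. The norm is therefore invariant under $SL_2(\mathbb R)$.

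The mean of $\ln|\det(A_j^{-1}e_\varphi,A_k^{-1}e_{\varphi'})|$ over both angles is $\mathcal N(A_kA_j^{-1})-\ln2$. So, for real coefficients with $\sum c_k=0$,
$$
\Big\|\sum_kc_k\nu_k\Big\|_*^2=-\sum_{j,k}c_jc_k\,\mathcal N(A_kA_j^{-1}).
$$
This is an instance of the conditional negativity of hyperbolic kernels [21]. Apply it to the difference of two adjacent blocks,
$$
D_t(\theta)=\Big\|\frac1t\sum_{0\le k<t}(\nu_k-\nu_{k+t})\Big\|_* .
$$
Let $\Xi=t^{-2}\sum_{0\le j,k<t}\langle\mathcal N(A_{k+t-j})\rangle$. Then $\langle D_t^2\rangle=2\Xi-2\Phi(t)$, while $\Phi(2t)=\frac12[\Phi(t)+\Xi]$. Hence
$$
\Phi(2t)-\Phi(t)=\tfrac14\langle D_t^2\rangle\ge0.\tag{12}
$$

### B. A gain at every scale

**Proposition 4.** *There is $c>0$ such that $\langle D_t^2\rangle\ge c$ whenever $t\ge1/c$ and $t(\gamma+\chi)\le c$.*

*Proof.* Otherwise there is a critical sequence with $\langle D_t\rangle\to0$. We construct from it one of the structures excluded by Lemma 3.

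*Step 1: approximate invariance.* Put $\bar\nu=t^{-2}\sum_{0\le j,k<t}\nu_{j+k}$. For $n>0$, (10) and telescoping give
$$
\bar\nu(\theta)-A_n(\theta)^{-1}\bar\nu(\theta+n\kappa)=\frac1t\sum_{m=0}^{n-1}\frac1t\sum_{k=0}^{t-1}(\nu_{m+k}-\nu_{m+k+t}).
$$
By invariance of the norm, the right side has norm at most $t^{-1}\sum_{m<n}D_t(\theta+m\kappa)$. By (D), the first $n=xt$ translates of the real window overlap at most $C(1+x)$ times. So the measures $\nu^t_w=B(\theta)\bar\nu(\theta)$ satisfy, before the limit,
$$
\int\big\|\nu_w^t-\mathcal A_g(w)^{-1}\nu^t_{w+\sigma}\big\|_*\,dw\le C(1+x)\langle D_t\rangle\to0.\tag{13}
$$
The integral is over those $w$ with $w,w+\sigma\in(-2,2)$.

*Step 2: regularity in $w$.* The measure $\nu_w^t$ is the distribution of the line through
$$
E(w)=P_k(w)^{-1}e_\varphi .
$$
Here $k\in[0,2t)$ is random, and takes each value with probability at most $1/t$. We bound the mean Riesz mass of the subharmonic function $\ln|E|$, that is, the mass of its Laplacian.

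For fixed $\varphi$, the function
$$
\mathcal U(\theta)=\ln\max_{|m|\le3t}|A_m(\theta)e_\varphi|
$$
is periodic and subharmonic, and lies between 0 and $Ct$ on the strip. Integrating its Laplacian against a smooth cutoff shows that its Riesz mass per period in $|{\rm Im}\,\theta|\le s_0/2$ is at most $Ct$.

Let $U$ be the solution with $U_k=e_\varphi$. Then $U_j=P_jE$ and $E=(p_\perp^TU_0,\,q^TU_{n_0})^T/\sqrt f$. The first relation and (9) bound $U$ in terms of $E$, and the second bounds $E$ in terms of $U$. Together they give
$$
\ln|E(w)|=\mathcal U(\theta+k\kappa)-\tfrac12\ln M+O(1),\qquad w\in\mathbb D_4 .
$$
Use a smooth cutoff again. The Riesz mass of $\ln|E|$ in $\mathbb D_3$ is at most $C$ plus the mass of $\mathcal U$ in the $k$th translate of the window. By (D), these translates have bounded overlap. The mean Riesz mass of $\ln|E|$ in $\mathbb D_3$ is therefore at most $C$.

On $\mathbb D_3$, write $\ln|E|$ as a non-positive Green potential plus ${\rm Re}\,h$, with $h$ holomorphic. By reflection symmetry $h$ can be taken real on the real axis. Replacing $E$ by $e^{-h}E$ does not change its direction. After this replacement $|E|\le1$, and the mean of $-\int_{\mathbb D_3}\ln|E|$ is at most $C$.

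Holomorphic maps $\mathbb D_3\to\mathbb C^2$ that are bounded by 1 and real on the real axis form a compact space. The laws of $E$ thus converge along a subsequence to a probability measure $\mu$. By Fatou's lemma $-\int\ln|E|$ is lower semicontinuous, so $E\not\equiv0$ for $\mu$-almost every $E$.

After common zeros of its components are removed, each such $E$ defines a line field. Let $\nu_w$ be the distribution of its value at $w$. By dominated convergence, $\nu_w$ is weakly continuous in $w$.

By Fubini's theorem, $\mu\{E(w)=0\}=0$ for almost every $w$. At such points $\nu^t_{w_t}\to\nu_w$ weakly whenever $w_t\to w$. The norm (11) controls all Fourier coefficients, so (13) gives
$$
\mathcal A_g(w)\nu_w=\nu_{w+\sigma}
$$
for almost every $w$. By continuity this holds for all $w$, and by inversion for negative $x$ too. The family $\nu_w$ is invariant on $(-2,2)$.

*Step 3: two cases.* Distinct line fields agree only at isolated points. By Fubini's theorem, the non-atomic part of the law of the line field gives a non-atomic contribution to $\nu_w$ for almost every $w$.

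If that law has no atoms, Lemma 3(b) is contradicted. Otherwise, consider the finite set of line fields of largest probability. For almost every $w$, their values are exactly the heaviest atoms of $\nu_w$. This set is therefore invariant, first almost everywhere and then everywhere by analyticity. That contradicts Lemma 3(a). ∎

### C. Completion of the proof of Theorem 1

Put $\varepsilon=\gamma^++\chi$, so that $\varepsilon\ge\gamma+\chi$. Since $\Delta_{\rm typ}\le1$, we may assume that $\varepsilon$ is small. Let $T$ be the largest power of 2 with $T\varepsilon\le c$. Summing (12) over powers of 2, and using Proposition 4 and then (5), gives
$$
c\ln(1/\varepsilon)-C\le\Phi(T)\le T\gamma^++4\ln(1/\Delta_{\rm typ})+C .
$$
Since $T\gamma^+\le c$, there is $b_0>0$ with
$$
\Delta_{\rm typ}\le C(\gamma^++\chi)^{b_0}.\tag{14}
$$
With (8), this proves the upper bound for the half-chain, with $b=ab_0$.

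It remains to truncate the continued fraction at a critical energy. Let $S'_j$ obey (1) with $S'_{L-1}=0$ and $L=1/\eta$. For $j\le L-2$ put
$$
r_j=|S_j-S_j'|/\sqrt{\Delta_j\Delta_j'} .
$$
Equation (1) gives $r_{L-2}\le C\eta^{-4}$ and $r_{j-1}\le r_j(1+\eta/\Delta_j)^{-1/2}$.

For $|{\rm Im}\,\theta|<c\eta$, the self-energy is holomorphic in $\theta$ and stays in the lower half-plane. By Harnack's inequality, $\Delta$ changes by at most a constant factor over real phase intervals of length $C\eta$. The same is then true of $\ln(1+\eta/\Delta)$. By (D) and (2), for every real phase,
$$
\sum_{j=1}^{L-2}\ln(1+\eta/\Delta_j)\ge c\,\gamma^+/\eta\ge c\,\eta^{-b}.
$$
The last step uses (3) and $\Delta_{\rm typ}\le C\eta^b$.

Thus $r_0\to0$, and $\Delta_0'/\Delta_0\to1$ uniformly in the phase. The finite chain obeys the same bounds as the half-chain. ∎

## VI. Divergence of $y_{\rm typ}$

The estimate $y_{\rm typ}\sim\xi$ treats the decaying solution as flat on scales below $\xi$. We show that it is uneven on all such scales. The *weight* of a block of sites is $\sum|U_k|^2$ over that block.

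**Proposition 5.** *There is an integer $K\ge2$ with the following property. Take any real phase, any non-zero real solution, and $K$ consecutive blocks of $m$ sites with $Km(\gamma+\chi)\le1$. Then the largest weight exceeds the smallest by a factor of at least $1+1/K$.*

*Proof.* Suppose there are counterexamples for a sequence of perfect squares $K\to\infty$. The lengths $t=m\sqrt K$ give a critical sequence.

By (D), every real orbit enters the part $w\in[-1,1]$ of the window at intervals of at most $C_2t$. Place the origin at such an entry near the middle of the blocks, and normalise $|BU_0|=1$. Along a subsequence the entry point tends to some $w_*$, and $BU_0$ tends to a unit vector $U_*$.

Let
$$
Z=\max_{w\in[-1,1]}\sum_{|k|\le C_2t}\|P_k(w)\|^2 .
$$
We first show that, for each fixed $x$,
$$
\sum_{|k|\le xt}\|P_k(w)\|^2\le C_xZ,\qquad w\in\mathbb D_4.\tag{15}
$$
For any real $\theta$, choose $O(1+x)$ entry times $j$, with window coordinates $w_j$, such that each $|k|\le xt$ is within $C_2t$ of one of them. Then
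$$
A_k(\theta)=P_{k-j}(w_j)\,B(\theta+j\kappa)A_j(\theta).
$$
By Lemma 2 and the form of the rows of $B$, we have $\|B(\theta+j\kappa)A_j(\theta)\|\le C_x\sqrt M$. Hence $\sum_{|k|\le xt}\|A_k(\theta)\|^2\le C_xMZ$. The three-lines theorem extends this bound to $|{\rm Im}\,\theta|\le4\delta/t$, and (7) then gives (15).

By (15) and Montel's theorem, along a subsequence the limits
$$
Q_\psi(w)=\lim Z^{-1}\sum_k\psi(k/t)\,P_k(w)^TP_k(w)
$$
exist for all continuous $\psi$ of compact support. They are analytic families of real quadratic forms. The identity $P_{k+n}(w)=P_k(w+\sigma)\mathcal A_g(w)$ gives
$$
Q_{\psi(\cdot-x)}(w)=\mathcal A_g(w)^TQ_\psi(w+\sigma)\mathcal A_g(w).
$$
The vector spaces $\mathcal V(w)=\{Q_\psi(w):\int\psi=0\}$ are therefore invariant.

In units of $t$, the blocks shrink to points and fill the line, and their weights become equal. Hence $U_*^TQU_*=0$ for all $Q\in\mathcal V(w_*)$, and so $\dim\mathcal V(w_*)\le2$. The set where $\dim\mathcal V=3$ is open. If it met $(-2,2)$, the orbit of $w_*$ would enter it by (P3), contradicting invariance.

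Restrict to an interval on which $\dim\mathcal V$ takes its largest value. There are three cases.

- If the dimension is 0, then $Q_\psi=(\int\psi)Q$ for an invariant form $Q(w)$. By the choice of $Z$, this form does not vanish identically.
- If the dimension is 1, let $Q(w)$ span $\mathcal V(w)$.
- If the dimension is 2, let $Q(w)$ span the orthogonal complement of $\mathcal V(w)$ with respect to the polarisation of $\det$. This bilinear form is non-degenerate and $SL_2$-invariant.

In each case, on a smaller interval, we obtain a non-vanishing analytic form $Q(w)$ that is invariant up to a scalar factor. We may assume that $\det Q$ is everywhere positive, everywhere negative or identically zero.

If $\det Q>0$, the uniform angle measures of the metrics $\pm Q(w)$ contradict Lemma 3(b). Otherwise the null lines of $Q(w)$ form one or two line fields, contradicting Lemma 3(a). ∎

*Proof of Theorem 2.* Here $\chi=0$. Let $N=K^r$ be the largest power of $K$ with $N\gamma\le1$, taking $N=1$ if $\gamma>1$. Divide the sites $1,\dots,N$ repeatedly into $K$ equal blocks.

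By Proposition 5, at each division the arithmetic mean of the $K$ weights exceeds their geometric mean by a fixed factor $1+c$. Induction over the $r$ levels gives
$$
\ln\Big(\frac1N\sum_{k=1}^N|U_k|^2\Big)\ge r\ln(1+c)+\frac1N\sum_{k=1}^N\ln|U_k|^2 .
$$
Apply this to the decaying solution. By (4), $y\ge\sum_{k=1}^N|U_k|^2/(2|U_0|^2)$. By the Oseledets and Birkhoff theorems, $\langle\ln(|U_k|/|U_0|)\rangle=-k\gamma$. Therefore
$$
\ln y_{\rm typ}\ge\ln(N/2)+r\ln(1+c)-(N+1)\gamma .
$$
The last term is bounded, and $N$ is comparable to $\xi$. The theorem follows, after decreasing $b$ if necessary. ∎

## VII. Other frequencies

*Almost every frequency.* Equation (14) and Theorem 2 also hold for Lebesgue-almost every $\kappa$, with constants depending on $\kappa$.

Let $q_k$ be the continued-fraction denominators of $\kappa$. Call a length $t$ *$R$-regular* if the partial quotient $\lfloor q_{k+1}/q_k\rfloor$ equals 1 whenever $[q_k,q_{k+1}]$ meets $[t/R,Rt]$. Consider a critical sequence of $R$-regular lengths with $R\to\infty$.

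For each fixed $x>0$, (D) eventually holds at length $xt$ with absolute constants. Lattice points with $t/R\le|n|\le Rt$ satisfy $|x\sigma|\ge c$, and non-zero points with $|n|<t/R$ satisfy $|\sigma|\ge cR$. These are the only arithmetic facts used for the limit construction and the two propositions. Both propositions therefore hold at $R$-regular lengths, for some fixed $R$.

For almost every $\kappa$, long runs of partial quotients equal to 1 occur with positive frequency, by ergodicity of the Gauss map. By Lévy's theorem, $\ln q_k$ grows linearly in $k$. Hence a positive fraction of the scales summed in Secs. V C and VI are $R$-regular. The other scales contribute non-negative terms, by (12) and by the inequality of arithmetic and geometric means.

The Thouless formula gives $\gamma^+\to\gamma$ as $\eta\to0$. So $\Delta_{\rm typ}\to0$ at every critical energy for these frequencies too. We do not claim (8) for them.

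*Some arithmetic condition is necessary.* Take the AAH chain at $V=2$, $\omega=0$, with rational $\kappa$ of odd denominator $q$. Chambers' formula [22] shows that the trace over one period at energy $i\eta$ is $\pm2\cos2\pi q\theta+O(\eta)$. Averaging the logarithm of the spectral radius gives $\gamma^+\le C_q\eta\ln(1/\eta)$ for small $\eta$. Equation (3) remains valid, and gives $\Delta_{\rm typ}\ge c_q/\ln(1/\eta)$.

At fixed $\eta$, $\Delta_{\rm typ}$ is continuous in $\kappa$. For each $n$, the frequencies with $\Delta_{\rm typ}>\eta^{1/n}$ for some $\eta<1/n$ thus form an open dense set. By Baire's theorem, no power-law upper bound holds for a residual set of irrational frequencies.

## VIII. Discussion

The anomalous scaling observed in Ref. [4] is a general property of analytic quasiperiodic chains with frequency of bounded type. It holds at every critical energy, and requires neither self-duality nor a renormalisation fixed point. Theorem 1 also shows that both $\Delta_{\rm typ}$ and $1/y_{\rm typ}$ vanish there as $\eta\to0$, as the criterion of Ref. [4] requires.

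The mechanism is the identity (12). Slow growth between two scales means that neighbouring blocks have nearly the same distribution of directions. A scaling limit would then preserve a line field or a conformal structure. For a contractible family of transfer matrices, neither is compatible with the growth at complex phase that defines criticality.

The same obstruction makes solutions uneven on every scale below $\xi$. This is why $y_{\rm typ}$ diverges faster than a single exponential envelope would suggest. The rigorous counterpart of that estimate is the identity (2), which ties $\xi$ to the mean of $\ln(1+1/y)$ and not to the typical value of $y$.

Our exponents come from compactness arguments and are not explicit. We have not shown that $\ln\Delta_{\rm typ}/\ln\eta$ converges at a given energy, and we have not derived the value near $0.25$ reported for the AAH chain. Both are natural next problems. Another is longer-ranged hopping, where an analogue of Lemma 3 would be needed for larger symplectic transfer matrices.
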